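# A short proof of the Harada–Horiguchi–Masuda presentation for Peterson varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harada, Horiguchi and Masuda presented the equivariant cohomology ring of the Peterson variety, in every Lie type, by quadratic relations read off from the Cartan matrix. We prove their theorem in about two pages, starting from the definition of the variety. Beyond textbook facts on root systems, flag varieties and affine pavings, the proof uses only linear algebra. It assumes no result about Peterson or Hessenberg varieties, not even their Betti numbers.

## 1. Introduction

### The theorem

Let $G$ be a connected complex semisimple group of rank $n$, with Borel subgroup $B$, maximal torus $T\subset B$ and Weyl group $W$. Let $\Phi^+$ be the set of positive roots and $\Delta=\{\alpha_1,\dots,\alpha_n\}$ the set of simple roots. The Cartan integers are
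$$a_{ij}=\langle\alpha_i,\alpha_j\rangle=2(\alpha_i,\alpha_j)/(\alpha_j,\alpha_j).$$
Choose nonzero root vectors $E_i\in\mathfrak g_{\alpha_i}$, and put $N=\sum_iE_i$ and $M=\mathfrak b\oplus\bigoplus_i\mathfrak g_{-\alpha_i}$. The *Peterson variety* is
$$Pet=\{gB\in G/B:\ \mathrm{Ad}(g^{-1})N\in M\}.$$

Let $S\cong\mathbb C^*$ be the identity component of $\{z\in T:\alpha_1(z)=\dots=\alpha_n(z)\}$. It rescales $N$, so it acts on $Pet$.

Cohomology has coefficients in any field $k$ of characteristic zero, for example $\mathbb Q$ or $\mathbb C$. Then $H_S^*(\mathrm{pt})=k[t]$, where $t$ is the common restriction of the simple roots. Let $p_i\in H^2_S(Pet)$ be the restriction of the equivariant Schubert class $\sigma_{s_i}\in H_T^2(G/B)$ of the simple reflection $s_i$.

**Theorem** ([HHM, Theorem 4.1]). *Give $x_1,\dots,x_n,t$ degree $2$. The assignment $x_i\mapsto p_i$ induces an isomorphism of graded $k[t]$-algebras*
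$$R:=k[x_1,\dots,x_n,t]\Big/\Big(x_i\Big(\sum_j a_{ij}x_j-2t\Big):1\le i\le n\Big)\ \xrightarrow{\ \sim\ }\ H_S^*(Pet)$$
*and an isomorphism of graded $k$-algebras*
$$k[x_1,\dots,x_n]\Big/\Big(x_i\sum_j a_{ij}x_j:1\le i\le n\Big)\ \xrightarrow{\ \sim\ }\ H^*(Pet).$$

### Previous proofs

Type $A$ is due to Fukukawa, Harada and Masuda [FHM]. I know of three approaches in general type.

* **Harada, Horiguchi and Masuda [HHM]** obtain generators from Drellich's basis theorem [D]. They derive the relations from her Monk and Giambelli formulas, Billey's formula and a case analysis in rank two. The Giambelli formula is proved in [D] type by type, with computer calculations in the exceptional types. To show that the relations suffice, they use regular sequences and the Poincaré polynomial of $Pet$ [BC, P].

* **Goldin and Singh [GS]** give a type-independent proof. They deduce the presentation from the Chevalley-type identity
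$$(c_1^S(\mathcal L_\alpha)-t)\cap[Pet]_S=\frac{|W|}{|W_I|}[Pet_I]_S,\qquad I=\Delta\setminus\{\alpha\},$$
in equivariant homology, where $Pet_I$ is a smaller Peterson variety. Their treatment builds on the known affine paving of $Pet$ and on the duality theorem of Goldin, Mihalcea and Singh [GMS].

* **Abe, Horiguchi, Masuda, Murai and Sato [AHMMS]** compute the ordinary cohomology ring of every regular nilpotent Hessenberg variety, and so recover the second isomorphism. They use Precup's paving [P], localization, logarithmic derivations of hyperplane arrangements and Poincaré duality algebras.

### What is new

The contribution of this note is the proof. It differs from those above in three ways.

1. **An inequality replaces the Betti numbers.** We need only that the cell of $Pet$ indexed by a set $K$ has dimension *at least* $|K|$. The cell is the kernel of a linear map, so this is rank–nullity. The exact Betti numbers, the surjectivity of restriction from $G/B$, and the injectivity of restriction to the fixed points all come out of one dimension count.
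2. **The relations come from one identity**, $\operatorname{ht}(\alpha_i-w_K\alpha_i)=2$ for $i\in K$, in the notation of Section 2. We use no Monk, Giambelli or Chevalley formula, no fundamental class of $Pet$, and no case analysis.
3. **Sufficiency of the relations comes from solving a linear system.** We use no regular sequences or duality.

Several ingredients have precedents.

* The fixed points $w_K$ are described in [HT2, Proposition 5.8]. The description of the cells by centralizers is also known; see [Ba]. We prove what we need of both.
* Obtaining a basis from triangularity and known Betti numbers is the method of Harada and Tymoczko [HT1] and of Drellich [D], who apply it to Schubert classes.
* Checking relations at fixed points is a standard technique, used for instance in [AHHM]. The quadrics are written in terms of roots and weights in [AHMMS] and [Ho].
* The basis of square-free monomials appears in [GS]. Gui, Jia, Yu, Zhang and Zhu [GJYZZ] take the Theorem as input and expand products of such monomials using inverses of Cartan submatrices. Lemma 3 below is a short form of that reduction, used here to prove the Theorem.

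## 2. Textbook facts

This is the complete list of inputs. None of them concerns $Pet$.

**(R) Root systems** [Hu, Chapter III]. The fundamental weights $\omega_j$ satisfy $\alpha_i=\sum_ja_{ij}\omega_j$, and $a_{ij}\le0$ for $i\ne j$. For $w\in W$, the weight $\omega_j-w\omega_j$ is a nonnegative integer combination of simple roots. Only the identity of $W$ maps $\Delta$ into $\Phi^+$. The *height* $\operatorname{ht}$ is the linear form with $\operatorname{ht}(\alpha_i)=1$ for all $i$.

The letters $K,L$ always denote subsets of $\{1,\dots,n\}$. Put $\Delta_K=\{\alpha_i:i\in K\}$, and let $\Phi_K^+$ be the set of positive roots in its span. The longest element $w_K$ of $\langle s_i:i\in K\rangle$ satisfies
$$w_K^2=1,\qquad w_K\Delta_K=-\Delta_K,\qquad w_K(\Phi^+\setminus\Phi_K^+)=\Phi^+\setminus\Phi_K^+,\qquad w_K\omega_j=\omega_j\ \ (j\notin K).$$
The matrix $(a_{ij})_{i,j\in K}$ is invertible, since it is the Gram matrix of $\Delta_K$ with its columns rescaled.

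**(B) Bruhat cells** [Bo, §14]. Let $\mathfrak u_w$ be the sum of the root spaces $\mathfrak g_\beta$ with $\beta>0$ and $w^{-1}\beta<0$. The map $X\mapsto\exp(X)wB$ is an isomorphism from $\mathfrak u_w$ onto $BwB/B$. These cells partition $G/B$. If they are listed by increasing dimension, every initial union is closed.

**(D) Divisor classes** [Ku, Chapter XI]. The restriction of $\sigma_{s_i}$ to the fixed point $wB$ is $\omega_i-w\omega_i$. Indeed, after passing to the simply connected cover of $G$, the class $\sigma_{s_i}$ is the equivariant first Chern class of $\mathbb C_{\omega_i}\otimes(G\times^B\mathbb C_{-\omega_i})$. The fibre of this bundle at $wB$ has the stated weight.

**(P) Pavings.** Let $Y$ be a projective $S$-variety, filtered by closed subvarieties whose successive differences are affine spaces of dimensions $d_1,\dots,d_r$. Then $H_S^*(Y)$ is a free $k[t]$-module with generators in degrees $2d_1,\dots,2d_r$, and $H^*(Y)=H_S^*(Y)/(t)$.

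Indeed, the long exact sequences of compactly supported cohomology give $H^*(Y)$ a basis in these degrees. The Serre spectral sequence of $ES\times_SY\to BS$ is then concentrated in even degrees, so it degenerates.

## 3. The proof

**Lemma 1.** *The variety $Pet$ meets $BwB/B$ only if $w=w_K$ for some $K$. The intersection $Pet\cap Bw_KB/B$ contains $w_KB$ and is an affine space of dimension $d_K\ge|K|$.*

*Proof.* The space $wM:=\mathrm{Ad}(w)M$ is the sum of $\mathfrak t$ and the root spaces $\mathfrak g_\beta$ with $w^{-1}\beta\in\Phi^+\cup(-\Delta)$. For $X\in\mathfrak u_w$, the point $\exp(X)wB$ lies in $Pet$ if and only if
$$e^{-\operatorname{ad}X}N\in wM.\tag{1}$$

The left side is $N$ plus root vectors of height at least $2$. So (1) forces $w^{-1}\Delta\subset\Phi^+\cup(-\Delta)$. Write the set of negative members of $w^{-1}\Delta$ as $-\Delta_K$. Since $w^{-1}\Delta$ is linearly independent, its other members lie in $\Phi^+\setminus\Phi_K^+$. By (R), $w_Kw^{-1}\Delta\subset\Phi^+$, and hence $w=w_K$.

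Now take any $K$ and let $w=w_K$. Put
$$\mathfrak u_K=\bigoplus_{\beta\in\Phi_K^+}\mathfrak g_\beta,\qquad \mathfrak u'=\bigoplus_{\beta\in\Phi^+\setminus\Phi_K^+}\mathfrak g_\beta,\qquad N_K=\sum_{i\in K}E_i .$$
The element $w_K$ permutes $\Phi^+\setminus\Phi_K^+$ and negates the height of each root in $\Phi_K^+$. Therefore
$$\mathfrak u_w=\mathfrak u_K,\qquad \mathfrak u'\subset wM,\qquad \mathfrak u_K\cap wM=\bigoplus_{i\in K}\mathbb CE_i.$$

For $X\in\mathfrak u_K$, the operator $\operatorname{ad}X$ preserves both $\mathfrak u_K$ and $\mathfrak u'$. Since $N-N_K\in\mathfrak u'$, condition (1) says that $e^{-\operatorname{ad}X}N_K$ has no component of height at least $2$. That is, $e^{-\operatorname{ad}X}N_K=N_K$. As $\operatorname{ad}X$ is nilpotent, $e^{-\operatorname{ad}X}-1$ is an invertible operator times $\operatorname{ad}X$. So (1) is equivalent to $[X,N_K]=0$.

By (B), the intersection is therefore isomorphic to the kernel of the linear map $\operatorname{ad}N_K:\mathfrak u_K\to\mathfrak u_K$, with $0$ corresponding to $w_KB$. The image of this map lies in the sum of the non-simple root spaces of $\mathfrak u_K$, which has codimension $|K|$. So the kernel has dimension at least $|K|$. ∎

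By (B) and Lemma 1, fact (P) applies to $Pet$. Thus $H^*_S(Pet)$ vanishes in odd degrees, and for every $d\ge0$,
$$\dim_kH_S^{2d}(Pet)=\#\{K:d_K\le d\}\ \le\ \#\{K:|K|\le d\}.\tag{2}$$

For $f\in H_S^*(Pet)$, write $f(L)\in k[t]$ for its restriction to the fixed point $w_LB$.

**Lemma 2.** *If $i\notin L$, then $p_i(L)=0$. If $i\in L$, then $\sum_ja_{ij}\,p_j(L)=2t$ and $p_i(L)\ne0$.*

*Proof.* By (D), $p_j(L)=c_jt$, where $c_j=\operatorname{ht}(\omega_j-w_L\omega_j)$. By (R), each $c_j$ is a nonnegative integer, and $c_j=0$ for $j\notin L$. If $i\in L$, then $-w_L\alpha_i$ is a simple root, so
$$\sum_ja_{ij}c_j=\operatorname{ht}(\alpha_i-w_L\alpha_i)=2.$$
The terms with $j\ne i$ are nonpositive, so $c_i>0$. ∎

Put $x_K=\prod_{i\in K}x_i$ and $p_K=\prod_{i\in K}p_i$, with $x_\emptyset=1$ and $p_\emptyset=1$.

**Lemma 3.** *The monomials $x_K$ span $R$ over $k[t]$.*

*Proof.* Their span $R'$ contains $1$, so it suffices to show that $x_jx_K\in R'$ for all $j$ and $K$. This is clear for $j\notin K$. For each $i\in K$, multiplying the $i$-th relation by $x_{K\setminus\{i\}}$ gives
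$$\sum_{j\in K}a_{ij}\,x_jx_K\;=\;2t\,x_K-\sum_{j\notin K}a_{ij}\,x_{K\cup\{j\}}\ \in R'.\tag{3}$$
Since $(a_{ij})_{i,j\in K}$ is invertible, $x_jx_K\in R'$ for $j\in K$ as well. ∎

**Proof of the Theorem.** Consider the restriction map
$$\iota:H_S^*(Pet)\to\bigoplus_Lk[t],\qquad f\mapsto(f(L))_L.$$
By Lemma 2, $p_K(L)\neq0$ exactly when $K\subseteq L$. If subsets are listed by increasing size, the matrix $(p_K(L))$ is therefore triangular with nonzero diagonal. So the vectors $\iota(p_K)$ are linearly independent over $k[t]$.

In particular, the classes $t^{d-|K|}p_K$ with $|K|\le d$ are linearly independent in $H^{2d}_S(Pet)$. By (2), they form a basis of it. Hence the $p_K$ form a $k[t]$-basis of $H_S^*(Pet)$. Since $\iota$ takes this basis to an independent family, $\iota$ is injective.

By Lemma 2, at every $L$ one of the two factors of $p_i\big(\sum_ja_{ij}p_j-2t\big)$ vanishes. So this product is zero, and $x_i\mapsto p_i$ defines a homomorphism of graded $k[t]$-algebras $R\to H_S^*(Pet)$. It takes the spanning family $(x_K)$ of Lemma 3 to the basis $(p_K)$, so it is an isomorphism.

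Reducing modulo $t$ and using (P) gives the second isomorphism. ∎

## 4. By-products

The following known facts are inputs to the proof in [HHM]. Here they are consequences.

**Corollary.** *The Poincaré polynomial of $Pet$ is $(1+q^2)^n$. The restriction $H_T^*(G/B)\to H_S^*(Pet)$ is surjective. The restriction of $H_S^*(Pet)$ to the points $w_KB$ is injective.*

*Proof.* The images of the $p_K$ form a basis of $H^*(Pet)=H^*_S(Pet)/(t)$, and $p_K$ has degree $2|K|$. The generators $t,p_1,\dots,p_n$ come from $H_T^*(G/B)$. Injectivity was shown above. ∎

Since equality holds in (2) for every $d$, we also get $d_K=|K|$ for every $K$.

Finally, a Monk rule follows by solving (3). If $i\in K$ and $(b_{il})_{i,l\in K}$ is the inverse of $(a_{ij})_{i,j\in K}$, then
$$p_i\,p_K=\sum_{l\in K}b_{il}\Big(2t\,p_K-\sum_{j\notin K}a_{lj}\,p_{K\cup\{j\}}\Big).$$
This is a form of the rule found in [GS] and [GJYZZ].
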